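\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\s}{\mathbb S}
\newcommand{\g}{g_{\varepsilon}}
\newcommand{\U}{\mathrm U}
\newcommand{\SU}{\mathrm{SU}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Helix surfaces in the Berger sphere via horizontal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Montaldo and Onnis describing the
surfaces of the Berger sphere that meet the Hopf vector field at a constant
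angle. A map from the surface to $\SU(2)$ is defined explicitly from the position
vector and the unit normal. One identity shows that this map is horizontal, so
that its image is locally a curve, and this curve is the required family of
isometries. The same identity proves the converse.
\end{abstract}

\maketitle

\section{Introduction}

A surface of $\R^3$ whose tangent planes all have the same inclination to a given
line is called a \emph{helix surface}, or a \emph{constant angle surface}.
Cermelli and Di Scala \cite{CDS} studied these surfaces in connection with liquid
crystals. The definition makes sense in any $3$-manifold with a distinguished
unit vector field, and classifications were obtained in $\s^2\times\R$ by
Dillen--Fastenakels--Van der Veken--Vrancken \cite{DFVV}, in
$\mathbb H^2\times\R$ by Dillen--Munteanu \cite{DM}, in the Heisenberg group by
Fastenakels--Munteanu--Van der Veken \cite{FMV}, and in the Berger sphere by
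Montaldo--Onnis \cite{MO}.

This note concerns the last result. The proof in \cite{MO} uses the Codazzi
equation to construct special coordinates and then derives a fourth order
differential equation for the position vector. The constants of integration are
determined from two systems, of ten and of six equations, and the argument ends
with symbolic computations. This scheme was carried over to $\mathrm{SL}(2,\R)$
in \cite{MOP}, and to the Lorentzian Berger spheres in \cite{OPP}, where the
converse is handled more briefly. We know of no proof along different lines. The
one given here uses no connection or shape operator, and solves no differential
equation beyond $\partial_uA=0$.

Identify $\R^4$ with $\C^2$ by $(z,w)=(x_1+ix_2,x_3+ix_4)$, and let
$\langle\,,\rangle$ be the euclidean inner product. The unit sphere $\s^3$ has
the orthonormal frame
$$
X_1(z,w)=(iz,iw),\qquad X_2(z,w)=(-i\bar w,i\bar z),\qquad
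X_3(z,w)=(-\bar w,\bar z),
$$
whose first member is the \emph{Hopf vector field}. For $\varepsilon>0$, the
\emph{Berger sphere} $\s^3_\varepsilon$ is $\s^3$ with the metric
$$
\g(X,Y)=\langle X,Y\rangle+(\varepsilon^2-1)\langle X,X_1\rangle\langle Y,X_1\rangle .
$$
A smooth immersed surface with $\g$-unit normal $N$ is a \emph{helix surface}
with angle $\vartheta\in[0,\pi/2]$ if $|\g(X_1,N)|=\varepsilon\cos\vartheta$ at
every point. To $\varepsilon$ and $\vartheta$ we attach the constants
\begin{equation}\label{constants}
B=1+(\varepsilon^2-1)\cos^2\vartheta,\qquad
c_{1,2}=\frac12\mp\frac{\varepsilon\cos\vartheta}{2\sqrt B},\qquad
\alpha_1=\frac{2B}{\varepsilon}\,c_2,\qquad \alpha_2=\frac{2B}{\varepsilon}\,c_1,
\end{equation}
and the curve
\begin{equation}\label{beta}
\beta(u)=(\beta_1(u),\beta_2(u))
=\big(\sqrt{c_1}\,e^{i\alpha_1u},\ \sqrt{c_2}\,e^{i\alpha_2u}\big).
\end{equation}
Being linear in the angular coordinates, $\beta$ is a geodesic of the flat torus
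$\s^1(\sqrt{c_1})\times\s^1(\sqrt{c_2})$. We prove \cite[Theorem~3.1]{MO} in the
following form, in which the assumption $\vartheta\ne\pi/2$ made there is not
needed.

\medskip
\noindent\textbf{Theorem~\ref{main}.}
\emph{Near each of its points, a helix surface of $\s^3_\varepsilon$ with angle
$\vartheta$ has coordinates $(u,v)$ in which $\partial_u$ is the tangent part of
$\varepsilon^{-1}X_1$ and the position vector is
$$
F(u,v)=A(v)\,\beta(u).
$$
Here $A(v)=A(\xi,\xi_1,\xi_2,\xi_3)(v)$ is a family of orthogonal matrices of the
form \eqref{real-A}, commuting with multiplication by $i$, with $\xi$ constant
and
$$
\cos^2(\xi_1)\,\xi_2'-\sin^2(\xi_1)\,\xi_3'=0 .
$$
Conversely, every immersion of this form is a helix surface with angle
$\vartheta$.}
\medskip

The proof starts from the polar angle $\varphi$ of $N$ in the plane of $X_2,X_3$.
In \cite{MO} the relation $\varphi=-2Bu/\varepsilon+\mathrm{const}$ is deduced
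after the coordinates have been constructed. We take it as the \emph{definition}
of $u$, and then \emph{define} $A\in\SU(2)$ by $F=A\,\beta(u)$. The orthogonality
of $N$ to the surface says exactly that the map $A$ is tangent to a contact
distribution. This gives at once that $A$ depends on one variable and that it
satisfies the condition in the theorem.

Writing a surface of $\s^3$ as a product of two curves is a classical idea. It
underlies the description of the flat surfaces of the round sphere by Bianchi
\cite{Bi}, Spivak \cite{Sp} and Kitagawa \cite{Ki}, and in Bayard's spinorial
treatment \cite{Ba} the two factors appear as horizontal curves. Manfio and dos
Santos \cite{MS} use both the Bianchi--Spivak construction and the theorem of
\cite{MO}, which they quote, to classify helicoidal flat surfaces. Our argument
is in the spirit of this factorization, but it uses none of these results.

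\section{Helix surfaces and horizontal maps}

The fields $E_1=\varepsilon^{-1}X_1$, $E_2=X_2$, $E_3=X_3$ are $\g$-orthonormal.
The group $\U(2)$ preserves $\langle\,,\rangle$ and $X_1$, hence also $\g$ and
$E_1$. Its subgroup $\SU(2)$ acts simply transitively on $\s^3$ and commutes with
the map $(z,w)\mapsto(-\bar w,\bar z)$, so it preserves all three fields $E_k$.

Fix $\vartheta\in[0,\pi/2]$. Along $\beta$ we consider the $\g$-unit vector field
\begin{equation}\label{model-normal}
n(u)=\cos\vartheta\,E_1+\sin\vartheta\,(\cos\varphi\,E_2+\sin\varphi\,E_3),
\qquad \varphi=-\frac{2B}{\varepsilon}\,u .
\end{equation}

\begin{lemma}\label{model}
Put $\mu=(-i\beta_1,i\beta_2)$. Then:
\begin{itemize}
\item[(i)] $\g(X,n)=\sqrt B\,\langle X,\mu\rangle$ for every
$X\in T_{\beta(u)}\s^3$;
\item[(ii)] $\beta'=E_1-\cos\vartheta\,n$, and in particular $\g(\beta',n)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
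Since $X_2=iX_3$ and $\varphi=-(\alpha_1+\alpha_2)u$, the vector in parentheses
in \eqref{model-normal} is
$$
h=ie^{-i\varphi}X_3(\beta)
=i\big(-\sqrt{c_2}\,e^{i\alpha_1u},\ \sqrt{c_1}\,e^{i\alpha_2u}\big).
$$
By \eqref{constants} we have $c_1+c_2=1$,
$\varepsilon\cos\vartheta=\sqrt B\,(c_2-c_1)$ and
$\sin\vartheta=2\sqrt{Bc_1c_2}$. Hence
\begin{equation}\label{mu}
\varepsilon\cos\vartheta\,X_1+\sin\vartheta\,h
=\sqrt B\,\big((c_2-c_1-2c_2)\,i\beta_1,\ (c_2-c_1+2c_1)\,i\beta_2\big)
=\sqrt B\,\mu .
\end{equation}
This proves (i), because $\g(X,E_1)=\varepsilon\langle X,X_1\rangle$ and
$\g(X,h)=\langle X,h\rangle$. Next,
$\alpha_{1,2}=B/\varepsilon\pm\sqrt B\cos\vartheta$, so \eqref{mu} gives
\[
\beta'=B\,E_1-\sqrt B\cos\vartheta\,\mu
=\sin^2\vartheta\,E_1-\cos\vartheta\sin\vartheta\,h=E_1-\cos\vartheta\,n.
\qedhere
\]
\end{proof}

For a smooth map $A$ from a manifold $M$ to $\U(2)$, the matrix of $1$-forms
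$A^{-1}dA$ is skew-hermitian, and we write
\begin{equation}\label{Omega}
\Omega=A^{-1}dA=\begin{pmatrix} i\omega_1&-\bar\zeta\\ \zeta& i\omega_2\end{pmatrix},
\qquad \omega_k=\langle dA_k,iA_k\rangle ,
\end{equation}
where $A_1,A_2\colon M\to\s^3$ are the columns of $A$. We call $A$
\emph{horizontal} if $\omega_1=\omega_2=0$, that is, if both columns move
orthogonally to the Hopf vector field. The next lemma is the familiar fact that a
contact distribution in dimension three has no integral surfaces.

\begin{lemma}\label{rank}
A horizontal map has rank at most one at every point.
\end{lemma}

\begin{proof}
The upper left entry of $d\Omega=-\Omega\wedge\Omega$ reads
$0=\bar\zeta\wedge\zeta=2i\,\re\zeta\wedge\im\zeta$. So $\re\zeta$ and $\im\zeta$
are linearly dependent at every point, and $\ker dA=\ker\zeta$ has codimension at
most one.
\end{proof}

Both directions of the theorem rest on the following identity.

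\begin{proposition}\label{key}
Let $u\colon M\to\R$ and $A\colon M\to\U(2)$ be smooth maps, and put
$F=A\,\beta(u)$ and $N=A\,n(u)$. Then $N$ is a $\g$-unit vector field along $F$
with $\g(N,E_1)=\cos\vartheta$, and
\begin{equation}\label{identity}
\g(dF,N)=\sqrt B\,(c_2\,\omega_2-c_1\,\omega_1).
\end{equation}
\end{proposition}

\begin{proof}
The first assertion holds because $\U(2)$ preserves $\g$ and $E_1$. Since
$dF=A(\Omega\beta+\beta'\,du)$, Lemma~\ref{model} gives
$\g(dF,N)=\g(\Omega\beta,n)=\sqrt B\,\langle\Omega\beta,\mu\rangle$. Using
$\langle p,iq\rangle=\im(p\bar q)$ for $p,q\in\C$, we find
\begin{align*}
\langle\Omega\beta,\mu\rangle
&=\langle i\omega_1\beta_1-\bar\zeta\beta_2,\,-i\beta_1\rangle
 +\langle \zeta\beta_1+i\omega_2\beta_2,\,i\beta_2\rangle\\
&=c_2\,\omega_2-c_1\,\omega_1
 +\im\big(\bar\zeta\bar\beta_1\beta_2+\zeta\beta_1\bar\beta_2\big).
\end{align*}
The last term vanishes, as the two summands in it are conjugate.
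\end{proof}

\section{The main result}

The theorem is stated in terms of the angular parameters of \cite{MO}, so we
first express horizontality in these parameters. Let $J_1,J_2,J_3$ be the complex
structures of $\R^4$ given by the formulas for $X_1,X_2,X_3$. Thus $J_1$ is
multiplication by $i$, and $\U(2)$ is the group of orthogonal matrices commuting
with $J_1$. Given smooth real functions $\xi,\xi_1,\xi_2,\xi_3$ of $v$ on an
interval, put
$$
\mathbf r=(\cos\xi_1\cos\xi_2,\,-\cos\xi_1\sin\xi_2,\,
\sin\xi_1\cos\xi_3,\,-\sin\xi_1\sin\xi_3)
$$
and define a real $4\times4$ matrix by its rows:
\begin{equation}\label{real-A}
A(\xi,\xi_1,\xi_2,\xi_3)=
\begin{pmatrix}
\mathbf r\\ J_1\mathbf r\\
\cos\xi\,J_2\mathbf r+\sin\xi\,J_3\mathbf r\\
-\cos\xi\,J_3\mathbf r+\sin\xi\,J_2\mathbf r
\end{pmatrix}.
\end{equation}
The fourth row is $J_1$ applied to the third, and a pair of real rows
$\mathbf s,J_1\mathbf s$ acts on $\C^2$ as the complex row $\bar{\mathbf s}$.
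Therefore \eqref{real-A} is the unitary matrix
\begin{equation}\label{complex-A}
\begin{pmatrix} a&b\\ -\delta\bar b&\delta\bar a\end{pmatrix},\qquad
a=\cos\xi_1\,e^{i\xi_2},\quad b=\sin\xi_1\,e^{i\xi_3},\quad
\delta=e^{i(\xi-\pi/2)} .
\end{equation}

\begin{lemma}\label{angles}
The curve \eqref{real-A} is horizontal if and only if
\begin{equation}\label{condition}
\xi=\mathrm{constant},\qquad \cos^2(\xi_1)\,\xi_2'-\sin^2(\xi_1)\,\xi_3'=0 .
\end{equation}
Moreover, every horizontal curve $A(v)$ with $A'\neq0$ is locally of the form
\eqref{real-A}.
\end{lemma}

\begin{proof}
An entry $\rho e^{i\tau}$ of the column $A_k$, with $\rho$ and $\tau$ real,
contributes $\rho^2d\tau$ to $\omega_k$. So \eqref{complex-A} gives
$$
\omega_1=\cos^2(\xi_1)\,d\xi_2+\sin^2(\xi_1)\,(d\xi-d\xi_3),\qquad
\omega_1+\omega_2=d\xi,
$$
which proves the first assertion.

Every unitary matrix has the form \eqref{complex-A}, with $\delta$ its
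determinant. For the second assertion we need only check that $\xi_1,\xi_2,\xi_3$
can be chosen smoothly, even where $a$ or $b$ vanishes. From $dA=A\Omega$ we get
$da=b\,\zeta$ and $db=-a\,\bar\zeta$, with $\zeta\ne0$ and $|a|^2+|b|^2=1$. Hence
any zero $v_0$ of $a$ or $b$ is simple, and near it that function is $v-v_0$
times a smooth nonvanishing function. Thus, locally, $a=\rho_1e^{i\xi_2}$ and
$b=\rho_2e^{i\xi_3}$ with $\rho_1,\rho_2,\xi_2,\xi_3$ smooth and real. As
$\rho_1^2+\rho_2^2=1$, we can write $(\rho_1,\rho_2)=(\cos\xi_1,\sin\xi_1)$ with
$\xi_1$ smooth.
\end{proof}

\begin{theorem}[Montaldo--Onnis]\label{main}
Let $F\colon M^2\to\s^3_\varepsilon$ be a helix surface with angle $\vartheta$,
and let $T$ be the tangent part of $E_1$. Then $\vartheta\neq0$, and around every
point of $M^2$ there are coordinates $(u,v)$ with $\partial_u=T$ such that
\begin{equation}\label{param}
F(u,v)=A(v)\,\beta(u),
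\end{equation}
where $\beta$ is the geodesic \eqref{beta} of
$\s^1(\sqrt{c_1})\times\s^1(\sqrt{c_2})$, and
$A(v)=A(\xi,\xi_1,\xi_2,\xi_3)(v)$ is a family \eqref{real-A} of orthogonal
matrices commuting with $J_1$ which satisfies \eqref{condition}. Conversely,
every immersion \eqref{param} with such $\beta$ and $A$ is a helix surface of
$\s^3_\varepsilon$ with angle $\vartheta$.
\end{theorem}

\begin{proof}
Near the given point choose the unit normal $N$ with $\g(N,E_1)=\cos\vartheta$,
and a smooth function $\varphi$ such that
\begin{equation}\label{normal}
N=\cos\vartheta\,E_1+\sin\vartheta\,(\cos\varphi\,E_2+\sin\varphi\,E_3);
\end{equation}
if $\vartheta=0$, take $\varphi=0$. Since $\SU(2)$ acts simply transitively on
$\s^3$, the formulas
$$
u=-\frac{\varepsilon}{2B}\,\varphi,\qquad F=A\,\beta(u)
$$
define a smooth function $u$ and a smooth map $A$ with values in $\SU(2)$. As
$\SU(2)$ preserves $E_1,E_2,E_3$, comparison of \eqref{model-normal} with
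\eqref{normal} shows that $N=A\,n(u)$. Also $\omega_2=-\omega_1$, because
$\det A=1$. So \eqref{identity} becomes
$$
0=\g(dF,N)=-\sqrt B\,\omega_1 ,
$$
and $A$ is horizontal.

By Lemma~\ref{rank}, $\ker dA\neq0$ at every point. On the other hand
$\ker dA\cap\ker du=0$, because $F=A\,\beta(u)$ is an immersion. Hence $\ker dA$
and $\ker du$ are two distinct lines in each tangent plane. In particular
$du\neq0$, which excludes $\vartheta=0$. Let $v$ be an entry of the real matrix
$A$ with $dv\ne0$ at the given point. Nearby $\ker dv=\ker dA$, so $(u,v)$ are
coordinates and $\partial_uA=0$. On a small coordinate rectangle, then, $A=A(v)$
is a horizontal curve with $A'\neq0$. By Lemma~\ref{angles} it has the form
\eqref{real-A} and satisfies \eqref{condition}. Finally, Lemma~\ref{model}(ii)
gives $F_u=A\beta'=E_1-\cos\vartheta\,N=T$.

Conversely, let \eqref{param} be an immersion with $A$ satisfying
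\eqref{condition}. Then $A$ is horizontal by Lemma~\ref{angles}. By
Proposition~\ref{key}, $N=A(v)\,n(u)$ is a unit normal with
$\g(N,E_1)=\cos\vartheta$.
\end{proof}

\begin{remark}
The coordinates $(\tilde u,\tilde v)$ constructed in \cite{MO} satisfy
$\partial_{\tilde u}=T$ and $\partial_{\tilde v}\varphi=0$, and the conclusion of
Theorem~\ref{main} holds in every chart with these two properties. Indeed, they
imply that locally $u=\tilde u+u_0$, with $u_0$ constant, and $v=v(\tilde v)$.
Thus $F=\tilde A(\tilde v)\,\beta(\tilde u)$, where
$$
\tilde A(\tilde v)=A(v(\tilde v))\,
\diag\big(e^{i\alpha_1u_0},e^{i\alpha_2u_0}\big).
$$
This is again a horizontal curve with nonzero derivative, and Lemma~\ref{angles}
applies to it.
\end{remark}

\begin{remark}\label{regular}
The converse concerns, as in \cite{MO}, maps \eqref{param} that do parametrize a
surface, and one can say exactly where this happens. Let $\vartheta\neq0$, let
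$A(v)$ be horizontal, and write
$\zeta(\partial_v)\,e^{i(\alpha_1-\alpha_2)u}=x+iy$ with $x,y$ real. With $h$ as
in the proof of Lemma~\ref{model},
$$
A^{-1}F_u=\beta',\qquad
A^{-1}F_v=\Omega(\partial_v)\,\beta=-x\,ih+y\,\frac{\beta'}{|\beta'|}.
$$
Since $\langle ih,\beta'\rangle=0$, the map $F$ is an immersion precisely where
$x\neq0$.
\end{remark}

\begin{example}
The choice $\xi=\pi/2$, $\xi_1=v$, $\xi_2=\xi_3=0$ satisfies \eqref{condition}.
It gives $\zeta=-dv$ and
$$
F(u,v)=\big(\beta_1(u)\cos v+\beta_2(u)\sin v,\
-\beta_1(u)\sin v+\beta_2(u)\cos v\big).
$$
By Remark~\ref{regular}, this is a helix surface wherever
$\cos\big(2u\sqrt B\cos\vartheta\big)\ne0$. So every angle
$\vartheta\in(0,\pi/2]$ occurs.
\end{example}

\begin{thebibliography}{99}

\bibitem{Ba} P.~Bayard, \emph{A spinor description of flat surfaces in $\R^4$},
arXiv:1310.3326.

\bibitem{Bi} L.~Bianchi, \emph{Sulle superficie a curvatura nulla in geometria
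ellittica}, Ann. Mat. Pura Appl. \textbf{24} (1896), 93--129.

\bibitem{CDS} P.~Cermelli and A.~J.~Di Scala, \emph{Constant-angle surfaces in
liquid crystals}, Philos. Mag. \textbf{87} (2007), 1871--1888.

\bibitem{DFVV} F.~Dillen, J.~Fastenakels, J.~Van der Veken and L.~Vrancken,
\emph{Constant angle surfaces in $\s^2\times\R$}, Monatsh. Math. \textbf{152}
(2007), 89--96.

\bibitem{DM} F.~Dillen and M.~I.~Munteanu, \emph{Constant angle surfaces in
$\mathbb H^2\times\R$}, Bull. Braz. Math. Soc. \textbf{40} (2009), 85--97.

\bibitem{FMV} J.~Fastenakels, M.~I.~Munteanu and J.~Van der Veken,
\emph{Constant angle surfaces in the Heisenberg group}, Acta Math. Sin. (Engl.
Ser.) \textbf{27} (2011), 747--756.

\bibitem{Ki} Y.~Kitagawa, \emph{Periodicity of the asymptotic curves on flat tori
in $S^3$}, J. Math. Soc. Japan \textbf{40} (1988), 457--476.

\bibitem{MS} F.~Manfio and J.~P.~dos Santos, \emph{Helicoidal flat surfaces in
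the $3$-sphere}, arXiv:1601.04930.

\bibitem{MO} S.~Montaldo and I.~I.~Onnis, \emph{Helix surfaces in the Berger
sphere}, Israel J. Math. \textbf{201} (2014), 949--966; arXiv:1206.1274.

\bibitem{MOP} S.~Montaldo, I.~I.~Onnis and A.~Passos Passamani, \emph{Helix
surfaces in the special linear group}, arXiv:1307.0215.

\bibitem{OPP} I.~I.~Onnis, A.~Passos Passamani and P.~Piu, \emph{Constant angle
surfaces in Lorentzian Berger spheres}, arXiv:1705.10090.

\bibitem{Sp} M.~Spivak, \emph{A Comprehensive Introduction to Differential
Geometry}, Vol.~IV, Publish or Perish, 1975.

\end{thebibliography}

\end{document}
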